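\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Who gets more pizza in $n$ dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the pizza quantity for every Coxeter arrangement and every ball containing the origin. If there are $N$ hyperplanes in dimension $n$ and $N-n$ is positive and odd, then the alternating sum of the volumes of the slices has sign $(-1)^{(N-n-1)/2}$ times the sign of the chamber containing the center. This proves conjectures of Ehrenborg, Morel and Readdy and of Ehrenborg, and extends the theorem of Mabry and Deiermann to all dimensions. Our main tool is a sum of squares identity showing that the Fourier transform of the sign function of the arrangement has a fixed sign in each chamber. We also obtain the exact asymptotics for large radius. When $N-n$ is positive and even, we show that the ball is shared equally as soon as its diameter is at least that of the orbit of its center, and that this bound is optimal. Finally, we prove that, apart from type $A_1^n$, the Pizza Theorem extends to all intrinsic volumes, or to all convex bodies stable under the Coxeter group, only when this group contains $-\id$.
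\end{abstract}

\maketitle

\section{Introduction}

Make $N\geq 3$ straight cuts at equal angles through a point of a disc, and let two people take the slices in turn around that point. When $N$ is even they receive the same area. This is the Pizza Theorem, posed by Upton~\cite{Upton} and proved by Goldberg~\cite{Goldberg}. When $N$ is odd and no cut passes through the center of the disc, Mabry and Deiermann~\cite{MD} identified the winner: the center lies in the larger share if $N\equiv 3 \bmod 4$, and in the smaller share if $N\equiv 1\bmod 4$.

In higher dimensions the cuts are replaced by a Coxeter arrangement $\Hf$ of $N\geq1$ hyperplanes in an $n$-dimensional inner product space $V$, with Coxeter group $W$ and base chamber $T_0$. The chamber $T=w(T_0)$ has the sign $(-1)^T=\det(w)$, and the \emph{pizza quantity} of a set $K$ is
\[ P(\Hf,K)=\sum_T(-1)^T\Vol(K\cap T). \]
Let $\Ball(a,R)$ be the closed ball with center $a$ and radius $R$, and suppose that it contains the origin. Ehrenborg, Morel and Readdy~\cite[Theorem~1.1]{EMR} proved that $P(\Hf,\Ball(a,R))$ is zero if $N-n$ is positive and even, is independent of $R$ if $N=n$, and tends to zero as $R\to\infty$ if $N-n$ is positive and odd. Brailov~\cite{Brailov} treated type $B_n$ independently.

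The odd case was left open; see~\cite[Conjecture~9.5]{EMR} and the second question in the introduction of~\cite{EMR2}. The general conjecture, as stated in~\cite[Conjecture~1.3]{Ehrenborg}, is that the pizza quantity then vanishes only when $a$ lies on a hyperplane of $\Hf$. Ehrenborg computed the first Taylor coefficients in types $A_n$ and $D_n$ for $n\leq7$. This settled those cases for $a$ near the origin and led him to predict the signs~\cite[Conjecture~4.1]{Ehrenborg}. By symmetry the pizza quantity is zero when $a$ is on a hyperplane, so the following theorem gives the complete answer.

\begin{theorem}\label{thm_sign}
Let $\Hf$ be a Coxeter arrangement of $N\geq 1$ hyperplanes in dimension $n$. Let $a$ be a point of an open chamber $T$ and let $R\geq\|a\|$.
\begin{itemize}
\item[(i)] If $N\leq n$ then $(-1)^T P(\Hf,\Ball(a,R))>0$.
\item[(ii)] If $N-n$ is positive and odd then $(-1)^{(N-n-1)/2}(-1)^TP(\Hf,\Ball(a,R))>0$.
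\item[(iii)] If $N-n$ is positive and even then $P(\Hf,\Ball(a,R))=0$.
\end{itemize}
\end{theorem}

Part (iii) is the result of~\cite{EMR}. Part (ii) proves both conjectures of~\cite{Ehrenborg} quoted above: the factor $(-1)^{(N-n-1)/2}$ equals $(-1)^{\lfloor(n+1)/4\rfloor}$ in type $A_n$ with $n\equiv2,3\bmod 4$, and equals $-1$ in type $D_n$ with $n$ odd.

The theorem comes from a series with positive coefficients, which is also valid for certain balls that miss the origin. Let $J(x)=\prod_e(e,x)$, where $e$ runs over the unit normals of the hyperplanes, chosen positive on $T_0$. Let $d_1,\ldots,d_n$ be the degrees of $W$ acting on $V$, and set
\[ \gamma=\frac{N-n}{2},\qquad
\kappa=\frac{\pi^{n/2}}{\Gamma(1-\gamma)\prod_{i=1}^n\Gamma\bigl(\frac{d_i+1}{2}\bigr)}, \]
so that $\kappa=0$ exactly when $\gamma$ is a positive integer. Let $\rho(a)$ be half the diameter of the orbit $Wa$. Then $\rho(a)\leq\|a\|$, with equality only if $-a\in Wa$.

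\begin{theorem}\label{thm_series}
Let $a$ lie on no hyperplane of $\Hf$. There are positive numbers $m_0(a)=1$, $m_1(a)$, $m_2(a),\ldots$ such that for all $R>\rho(a)$,
\begin{equation}\label{eq_series}
P(\Hf,\Ball(a,R))=\kappa\, J(a)\,R^{n-N}\sum_{j\geq0}\frac{\gamma(\gamma+1)\cdots(\gamma+j-1)}{j!}\cdot\frac{m_j(a)}{R^{2j}} .
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] If $N\geq n$ then Theorem~\ref{thm_sign} holds for all $R\geq\rho(a)$.
\item[(ii)] If $N-n$ is positive and odd then $R^{N-n}|P(\Hf,\Ball(a,R))|$ decreases strictly to $|\kappa J(a)|$ as $R$ goes from $\rho(a)$ to infinity. For $R>\|a\|$ we have
\[ R^{n-N}<\frac{P(\Hf,\Ball(a,R))}{\kappa J(a)}\leq\bigl(R^2-\|a\|^2\bigr)^{(n-N)/2}. \]
\item[(iii)] If $N-n$ is positive and even then the bound $\rho(a)$ is optimal: there are radii $R<\rho(a)$, arbitrarily close to $\rho(a)$, for which $P(\Hf,\Ball(a,R))\neq0$.
\end{itemize}
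\end{theorem}

When $-\id\in W$, the Pizza Theorem is known for $W$-stable convex bodies~\cite[Theorem~1.2]{EMR} and for all intrinsic volumes $V_0,\ldots,V_n$~\cite{EMR2}. Section~9 of~\cite{EMR} asks whether the result for balls extends to all intrinsic volumes without this hypothesis. It never does.

\begin{theorem}\label{thm_converse}
For a nonempty Coxeter arrangement $\Hf$ that is not of type $A_1^n$, the following are equivalent:
\begin{itemize}
\item[(a)] The map $-\id$ belongs to $W$.
\item[(b)] We have $P(\Hf,K+a)=0$ whenever $K$ is a $W$-stable convex body and $0\in K+a$.
\item[(c)] We have $\sum_T(-1)^TV_j(\overline T\cap\Ball(a,R))=0$ whenever $R\geq\|a\|$ and $0\leq j\leq n$.
\item[(d)] We have $\sum_T(-1)^TV_1(\overline T\cap\Ball(a,R))=0$ whenever $R\geq\|a\|$.
\end{itemize}
\end{theorem}

For instance, the arrangements $A_4$ and $E_6$ share volume and surface volume equally, but not mean width.

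Section~\ref{sec_notation} fixes notation and reduces the sign function of $\Hf$ to that of an arrangement whose group contains $-\id$. Section~\ref{sec_squares} proves the sum of squares identity for such arrangements. In Section~\ref{sec_gauss} we use it to evaluate the pizza quantity of a Gaussian, and in Section~\ref{sec_ball} we deduce Theorems~\ref{thm_sign} and~\ref{thm_series}. None of these arguments uses the classification of Coxeter groups. Section~\ref{sec_weyl} treats balls of arbitrary radius for Weyl groups. Section~\ref{sec_surface} determines the sign for surface volume and proves Theorem~\ref{thm_converse}. We close with remarks and open questions in Section~\ref{sec_end}.

\section{Notation and first remarks}\label{sec_notation}

The arrangement $\Hf$ is nonempty, but need not be essential or irreducible. Let $E$ be the set of its unit normals that are positive on $T_0$. For $e\in E$, write $H_e=e^\perp$ and let $s_e$ be the reflection in $H_e$. For a polynomial $p$ on $V$, let $p(\partial)$ be the differential operator obtained by replacing each linear form $(v,\cdot)$ by $\partial_v$.

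A function $f$ is \emph{skew} if $f\circ w=\det(w)f$ for all $w\in W$. A skew function vanishes on the hyperplanes, and a skew polynomial is divisible by $J$. In particular $J$ is harmonic. The \emph{sign function} of $\Hf$ is
\[ \eps=\operatorname{sgn}J=\sum_T(-1)^T\mathbf 1_{\overline T}. \]
The second equality holds at every point, since both sides are skew. We have $P(\Hf,K)=\int_K\eps$. Thus $P(\Hf,\Ball(a,R))$ is skew in $a$, and it is enough to prove Theorems~\ref{thm_sign} and~\ref{thm_series} for $a\in T_0$.

We use two standard facts~\cite[Section~1.12]{Humphreys}. The pointwise stabilizer in $W$ of a subspace is generated by the reflections it contains (Steinberg's theorem). Also,
\begin{equation}\label{eq_dominance}
(wa,v)<(a,v)\qquad\text{for } a,v\in T_0 \text{ and } w\neq\id .
\end{equation}
We need two further results from the literature.

\begin{theorem}[Biane--Bougerol--O'Connell {\cite[Theorem~5.5]{BBO}}]\label{thm_DH}
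There is a constant $c_0>0$, and for every $a\in T_0$ a compactly supported probability measure $\nu_a$ on $V$, such that for all $y\in V$,
\[ \sum_{w\in W}\det(w)\exp(wa,y)=c_0J(a)J(y)\int\exp(z,y)\,d\nu_a(z). \]
\end{theorem}

Here $\nu_a$ is the Duistermaat--Heckman measure of~\cite{BBO} divided by its mass. That mass is proportional to $J(a)$, because the term of degree $N$ on the left is skew in both $a$ and $y$.

\begin{theorem}[Macdonald--Mehta--Opdam identity; see~\cite{Etingof}]\label{thm_MM}
For $k\geq0$,
\[ I(k):=\pi^{-n/2}\int_V|J(x)|^{2k}\exp(-\|x\|^2)\,dx=2^{-2kN}\prod_{i=1}^n\frac{\Gamma(1+kd_i)}{\Gamma(1+k)} . \]
\end{theorem}

Let $w_0\in W$ be the involution with $w_0(T_0)=-T_0$. Put $U=\ker(w_0+\id)$ and $r=\dim U\geq1$, and let $\pr=(\id-w_0)/2$ be the orthogonal projection on $U$. Note that $U=V$ if and only if $-\id\in W$. Let $\Hf_U$ be the arrangement in $U$ with normals $E\cap U$, and let $J_U$ and $\eps_U$ be its polynomial and sign function.

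\begin{lemma}\label{lem_U}
\begin{itemize}
\item[(i)] The arrangement $\Hf_U$ is a Coxeter arrangement whose group contains $-\id_U$.
\item[(ii)] We have $\pr(T_0)\subseteq T_0$, and $J|_U=J_UL^2$ for a nonzero homogeneous polynomial $L$ on $U$.
\item[(iii)] For $a\in T_0$ and $w\in W$ we have $\|\pr(wa)\|\leq\|\pr(a)\|=\rho(a)$.
\item[(iv)] There is an integer $c$ such that $\sum_{w\in W}\det(w)\,\eps_U(\pr(wx))=c\,\eps(x)$ for all $x\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $w_0$ fixes $U^\perp$ pointwise. By Steinberg's theorem it is a product of reflections $s_e$ with $e\in U$, which gives (i).

The involution $-w_0$ preserves the convex cone $T_0$, so $\pr(T_0)\subseteq T_0$. It also permutes $E$, with fixed set $E\cap U$. The remaining normals form pairs $\{e,-w_0e\}$, and the two members of a pair define the same linear form on $U$. As $U$ meets $T_0$, this form is nonzero. This proves (ii).

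We have $\|\pr(wa)\|=\|wa-w_0wa\|/2\leq\rho(a)$. Since $-w_0a\in T_0$, inequality~\eqref{eq_dominance} gives $(a,-wa)\leq(a,-w_0a)$. Hence $w_0a$ is a point of $Wa$ farthest from $a$, and (iii) follows.

Finally, the sum in (iv) is skew and constant on each chamber of $\Hf$.
\end{proof}

We will see in Proposition~\ref{prop_gauss} that $c\neq0$. Part (iv) is then a coarse version of the expansion in Herb's $2$-structures~\cite{EMR3}, which was applied to pizza quantities in~\cite{EMR2,Ehrenborg}.

\section{A sum of squares for even arrangements}\label{sec_squares}

In this section we assume that $-\id\in W$; these are the \emph{even} Coxeter arrangements of~\cite{EMR}. The chambers are then simplicial cones. For $g\in E$, let $\Hf_g$ be the arrangement in $H_g$ with normals $E\cap H_g$. This is the even restricted arrangement of~\cite[Proposition~3.2]{EMR}. Objects attached to it carry the subscript $g$.

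\begin{lemma}\label{lem_restrict}
Let $n\geq2$ and $g\in E$.
\begin{itemize}
\item[(i)] The arrangement $\Hf_g$ is a Coxeter arrangement whose group contains $-\id$.
\item[(ii)] The jump of $\eps$ across $H_g$ in the direction $g$ is almost everywhere $\pm2\eps_g$, with a sign depending only on $g$.
\item[(iii)] Orthogonal projection on $H_g$ is a bijection $T\mapsto T'$ from the chambers having $g$ on an edge to the chambers of $\Hf_g$, and $(-1)^T(-1)^{T'}$ is independent of $T$. The chambers having $-g$ on an edge are the $s_g(T)$, and $s_g(T)$ has the same projection as $T$ and the opposite sign.
\end{itemize}
\end{lemma}

\begin{proof}
The element $-s_g$ fixes $g$ and acts as $-\id$ on $H_g$, so (i) follows from Steinberg's theorem. The reflection $s_g$ pairs off the hyperplanes other than $H_g$ that are not orthogonal to $H_g$. The two linear forms of a pair agree up to sign on $H_g$. Thus $J/(g,\cdot)$ restricts on $H_g$ to $\pm J_g$ times a nonzero square, which gives (ii). By (i), the line $\mathbb Rg$ is an intersection of hyperplanes of $\Hf$. Near the point $g$ the arrangement coincides with the product of $\Hf_g$ and this line, and (iii) follows.
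\end{proof}

Call a subset of $E$ a \emph{frame} if it is an orthonormal basis of $V$. Frames exist, by induction and Lemma~\ref{lem_restrict}(i). Let $\delta$ be the Dirac distribution at the origin.

\begin{theorem}\label{thm_squares}
There is a homogeneous polynomial $Q$ of degree $N-n$ such that
\begin{equation}\label{eq_delta}
J(\partial)\eps=Q(\partial)\delta
\end{equation}
as distributions. It satisfies
\begin{equation}\label{eq_squares}
\left(\frac{Q(y)}{J(y)}\right)^2=4^n\sum_{\varphi\ \mathrm{frame}}\ \prod_{e\in\varphi}\frac1{(e,y)^2}.
\end{equation}
On the complement of the hyperplanes, $Q$ is either everywhere positive or everywhere negative.
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=1$ then $Q=2$. Let $n\geq2$.

By Lemma~\ref{lem_restrict}(ii) and the divergence theorem, for every $v\in V$ we have
\[ \partial_v\eps=2\sum_{g\in E}\pm(v,g)\,\eps_g\,\delta_{H_g}, \]
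where $\delta_{H_g}$ is Lebesgue measure on $H_g$; this is the infinitesimal form of~\cite[Theorem~3.4]{EMR}. The operator $J(\partial)$ has the factor $J_g(\partial)$, which differentiates along $H_g$. By the induction hypothesis, $\partial_vJ(\partial)\eps$ is therefore supported at the origin for every $v$. Hence $J(\partial)\eps$ is constant on the connected set $V-\{0\}$, and the constant is zero because $\eps$ is constant on $T_0$. A distribution supported at the origin and homogeneous of degree $-N$ has the form $Q(\partial)\delta$ with $Q$ homogeneous of degree $N-n$. This proves~\eqref{eq_delta}. Since $J$ and $\eps$ are skew, $Q$ is $W$-invariant.

For a chamber $T$ with edge vectors $v_1,\ldots,v_n$, consider its Laplace transform
\[ \Lambda_T(y)=\frac{|\det(v_1,\ldots,v_n)|}{(v_1,y)\cdots(v_n,y)} . \]
We have $\partial_{v_1}\cdots\partial_{v_n}\mathbf 1_T=|\det(v_1,\ldots,v_n)|\,\delta$. So if $\Delta$ is a common denominator of the $\Lambda_T$, then $\Delta(\partial)\eps=\bigl(\Delta\sum_T(-1)^T\Lambda_T\bigr)(\partial)\delta$. Applying $J(\partial)$ and comparing with~\eqref{eq_delta} gives
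\begin{equation}\label{eq_laplace}
Q/J=\sum_T(-1)^T\Lambda_T .
\end{equation}
Multiply~\eqref{eq_laplace} by $(g,y)$ and restrict to $H_g$. Only the chambers having $\pm g$ on an edge contribute. If $g$ is on an edge of $T$, then $(g,y)\Lambda_T$ restricts to $\Lambda_{T'}$ and $(g,y)\Lambda_{s_g(T)}$ restricts to $-\Lambda_{T'}$. By Lemma~\ref{lem_restrict}(iii) and equation~\eqref{eq_laplace} for $\Hf_g$, we obtain
\begin{equation}\label{eq_residue}
\bigl((g,y)\,Q/J\bigr)\big|_{H_g}=\pm2\,Q_g/J_g .
\end{equation}

Let $F$ be the difference of the two sides of~\eqref{eq_squares}. It is a $W$-invariant rational function, homogeneous of degree $-2n$, and $J^2F$ is a polynomial. The frames containing $g$ correspond to the frames of $\Hf_g$. Hence by~\eqref{eq_residue} and the induction hypothesis, $(g,y)^2F$ vanishes on $H_g$. Being invariant under $s_g$, it vanishes there to second order. Thus $F$ has no pole along any $H_g$. It is then a polynomial of negative degree, so $F=0$.

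By~\eqref{eq_squares}, the polynomial $Q$ has no zero in $T_0$, so its sign is constant there. The last assertion follows from the $W$-invariance of $Q$.
\end{proof}

\begin{remark}
By~\eqref{eq_delta}, the function $Q/J$ is a constant multiple of the Fourier transform of $\eps$ away from the hyperplanes. In type $D_{2m}$, equation~\eqref{eq_squares} amounts to the identity $\operatorname{Pf}\bigl((x_i-x_j)^{-1}\bigr)^2=\operatorname{Hf}\bigl((x_i-x_j)^{-2}\bigr)$ with $x_i=y_i^2$, familiar from the Ising model~\cite{DSZ}. That identity suggested the general one.
\end{remark}

\section{Evaluating the Gaussian pizza quantity}\label{sec_gauss}

We return to an arbitrary nonempty Coxeter arrangement. For a bounded measurable function $\phi$ on $V$, define the entire function
\[ G^\phi(a)=\pi^{-n/2}\int_V\phi(x)\exp(-\|x-a\|^2)\,dx=\sum_{k\geq0}G_k^\phi(a), \]
where $G^\phi_k$ is a homogeneous polynomial of degree $k$. Write $G=G^\eps$. For $a\in T_0$, the value $G(a)$ is the probability that a Brownian motion started at $a$ stays in $T_0$ up to time $1/2$. This probability and its leading term were studied by Grabiner~\cite{Grabiner} and by Doumerc and O'Connell~\cite{DO}. For balls we need its values at \emph{imaginary} points.

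Let $Q_U$ be the polynomial given by Theorem~\ref{thm_squares} for $\Hf_U$, and put $q=\pm Q_UL^2$, with the sign chosen so that $q\geq0$. Then $q$ is homogeneous of degree $N-r$, which must be even, and $q>0$ on $U\cap T_0$. Fix $a\in T_0$ and take three independent random vectors: $Z$ with law $\nu_a$, $X\in V$ with density proportional to $|J(x)|\exp(-\|x\|^2)$, and $Y\in U$ with density proportional to $q(y)\exp(-\|y\|^2)$. Define
\begin{equation}\label{eq_Psi}
\Psi_a(s)=\Ex\cosh\bigl(2\sqrt s\,(Z,Y)\bigr)=\sum_{j\geq0}m_j(a)\frac{s^j}{j!},\qquad
m_j(a)=\frac{4^jj!}{(2j)!}\,\Ex\,(Z,Y)^{2j}.
\end{equation}
The function $\Psi_a$ is entire.

\begin{proposition}\label{prop_gauss}
Let $C=\prod_{i=1}^n\Gamma\bigl(\frac{d_i+1}2\bigr)^{-1}$. For $a\in T_0$ and complex $t$ we have
\begin{align}
G(ta)&=CJ(a)\,t^N\,\Psi_a(-t^2),\label{eq_G}\\
\Psi_a(-t^2)&=\exp(-t^2\|a\|^2)\,\Ex\exp\bigl(2t(Z,X)\bigr).\label{eq_X}
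\end{align}
Moreover, the integer $c$ of Lemma~\ref{lem_U}(iv) is nonzero.
\end{proposition}

\begin{proof}
In the integral defining $G(ta)$, expand the square, average over the substitutions $x\mapsto wx$ and apply Theorem~\ref{thm_DH}. This gives
\begin{equation}\label{eq_first}
G(ta)=C'J(a)\,t^N\exp(-t^2\|a\|^2)\,\Ex\exp\bigl(2t(Z,X)\bigr)
\end{equation}
with a constant $C'>0$ independent of $a$. So $G_k=0$ for $k<N$, and $G_N=C'J$.

Applying $J(\partial)$ to $\exp(-\|x-a\|^2)$ in the variable $a$ and setting $a=0$ yields $\exp(-\|x\|^2)$ times a skew polynomial with leading term $2^NJ(x)$. That polynomial must be $2^NJ(x)$ itself. Hence $C'\,J(\partial)J=2^NI(1/2)$. The same computation with $\eps$ replaced by the harmonic polynomial $J$, which equals its own Gaussian average, gives $J(\partial)J=2^NI(1)$. Therefore $C'=I(1/2)/I(1)$. By Theorem~\ref{thm_MM}, the duplication formula and $\sum_i(d_i-1)=N$, this equals $C$.

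Let $\widetilde G$ be the analogue of $G$ for the arrangement $\Hf_U$ in $U$. Lemma~\ref{lem_U}(iv) gives
\[ c\,G(a)=\sum_w\det(w)\,\widetilde G(\pr(wa)). \]
Put $M_k(y)=\Ex\,(Z,y)^k/k!$. By Theorem~\ref{thm_DH} and Lemma~\ref{lem_U}(ii), for $y\in U$ we have
\[ \frac1{(N+k)!}\sum_w\det(w)\,(\pr(wa),y)^{N+k}=c_0J(a)\,M_k(y)L(y)^2J_U(y). \]
Taylor's formula for $\widetilde G$ at the origin therefore yields
\[ c\,G_{N+k}(a)=c_0J(a)\,\bigl((M_kL^2J_U)(\partial)\widetilde G\bigr)(0). \]
By~\eqref{eq_delta}, we have $J_U(\partial)\widetilde G(x)=\pi^{-r/2}Q_U(\partial)\exp(-\|x\|^2)$ for $x\in U$. Also
\[ \exp(-\|x\|^2)=\pi^{-r/2}\int_U\exp\bigl(2\sqrt{-1}\,(x,y)-\|y\|^2\bigr)\,dy. \]
Consequently, with a sign that does not depend on $k$,
\[ c\,G_{N+k}(a)=\pm c_0\pi^{-r}J(a)\,\bigl(2\sqrt{-1}\bigr)^{N-r+k}\int_UM_k(y)\,q(y)\exp(-\|y\|^2)\,dy . \]
For $k=0$ the right side is nonzero, so $c\neq0$. For odd $k$ it is zero, since $q$ is an even function. Dividing the case $k=2j$ by the case $k=0$ gives $G_{N+2j}(a)=G_N(a)(-1)^jm_j(a)/j!$. This proves~\eqref{eq_G}, and~\eqref{eq_X} then follows from~\eqref{eq_first}.
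\end{proof}

\begin{lemma}\label{lem_growth}
Let $a\in T_0$. Then $\Psi_a(s)\leq\exp(s\|a\|^2)$ for $s\geq0$, and there is a constant $c_1>0$ such that $\Psi_a(s)\geq c_1s^{-N}\exp(s\rho(a)^2)$ for all large $s$. Furthermore, every $m_j(a)$ is positive.
\end{lemma}

\begin{proof}
The upper bound is~\eqref{eq_X} with $t$ purely imaginary. Since $Y$ and $-Y$ have the same law, Theorem~\ref{thm_DH} shows that $\Psi_a(s)$ is a positive constant times
\[ \int_U\frac{\sum_w\det(w)\exp\bigl(2\sqrt s\,(wa,y)\bigr)}{J(2\sqrt s\,y)}\,q(y)\exp(-\|y\|^2)\,dy, \]
and that the integrand is nonnegative. Let $b=\pr(a)$, a point of $U\cap T_0$ of norm $\rho(a)$. Keep only the points $y=\sqrt s\,b+u$ with $u\in U$ and $\|u\|\leq1$. For large $s$ these lie in $T_0$, the factor $q(y)$ is bounded below, and the denominator is $O(s^N)$. By~\eqref{eq_dominance} the numerator is at least half of its term with $w=\id$. As $2\sqrt s\,(a,y)-\|y\|^2=s\rho(a)^2-\|u\|^2$, the lower bound follows.

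If some $m_j(a)$ were zero, then $(Z,Y)=0$ almost surely and $\Psi_a=1$. This contradicts the lower bound, because $b\neq0$.
\end{proof}

\section{The case of the ball}\label{sec_ball}

To pass from the Gaussian to the ball we use polar coordinates. For $D\geq0$ and an integer $k\geq1$, put $f_k(b)=\bigl(b+\sqrt{b^2+D^2}\bigr)^k$. Let $S$ be the unit sphere of $V$. If $\phi$ is a bounded measurable function, constant along rays from the origin, and $D^2=R^2-\|a\|^2\geq0$, then
\begin{equation}\label{eq_polar}
\int_{\Ball(a,R)}\phi=\frac1n\int_S\phi(\theta)\,f_n\bigl((a,\theta)\bigr)\,d\theta .
\end{equation}

\begin{lemma}\label{lem_f}
Let $D>0$. The derivatives of $f_k$ of orders $0,\ldots,k+1$ are positive on $\mathbb R$. For $|b|<D$,
\[ f_k(b)=\frac k2\sum_{i\geq0}\frac{\Gamma\bigl(\frac{k+i}2\bigr)}{\Gamma\bigl(1+\frac{k-i}2\bigr)}\,\frac{(2b)^i}{i!}\,D^{k-i}. \]
\end{lemma}

\begin{proof}
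Differentiating the equation $(b^2+D^2)f_k''+bf_k'=k^2f_k$ repeatedly gives
\[ (b^2+D^2)f_k^{(i+2)}+(2i+1)\,b\,f_k^{(i+1)}=(k^2-i^2)f_k^{(i)} . \]
Setting $b=0$ yields the Taylor coefficients. Setting $i=k$ shows that $f_k^{(k+1)}$ is a constant multiple of $(b^2+D^2)^{-k-1/2}$. Near $-\infty$ the function $f_k$ is a power series in $1/b$ without constant term, so it tends to $0$ there with all its derivatives. Integrating from $-\infty$, we find that $f_k^{(k+1)},\ldots,f_k',f_k$ all have the same sign, and $f_k$ is positive.
\end{proof}

\begin{lemma}\label{lem_transfer}
For $\phi$ as in~\eqref{eq_polar} and $R>\|a\|$,
\[ \int_{\Ball(a,R)}\phi=\pi^{n/2}\sum_{k\geq0}\frac{G^\phi_k(a)\,R^{n-k}}{\Gamma\bigl(1+\frac{n-k}2\bigr)} . \]
\end{lemma}

\begin{proof}
Write $b=(a,\theta)$ and $\zeta=1/R$. Then $R^{-n}f_n(b)=\bigl(\zeta b+\sqrt{1-\zeta^2(\|a\|^2-b^2)}\bigr)^n$ is holomorphic in $\zeta$ for $|\zeta|\,\|a\|<1$. So the integral is $R^n$ times a power series in $1/R$ that converges for $R>\|a\|$, and it remains to identify the coefficients. For large $R$, Lemma~\ref{lem_f} and the binomial series for $D^{n-i}=(R^2-\|a\|^2)^{(n-i)/2}$ give
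\[ \frac{f_n(b)}n=\sum_{i,j\geq0}\frac{\Gamma\bigl(\frac{n+i}2\bigr)}2\,\frac{(2b)^i}{i!}\,\frac{(-\|a\|^2)^j}{j!}\cdot\frac{R^{n-i-2j}}{\Gamma\bigl(1+\frac{n-i-2j}2\bigr)} . \]
On the other hand, polar coordinates give
\[ \pi^{n/2}G^\phi(a)=\int_S\phi(\theta)\sum_{i,j\geq0}\frac{\Gamma\bigl(\frac{n+i}2\bigr)}2\,\frac{(2b)^i}{i!}\,\frac{(-\|a\|^2)^j}{j!}\,d\theta . \]
The term indexed by $(i,j)$ has degree $i+2j$ in $a$, and the result follows from~\eqref{eq_polar}.
\end{proof}

We also record a Laplace transform. Since $\exp(-s\|x-a\|^2)=s\int_{\|x-a\|^2}^\infty\exp(-st)\,dt$, equation~\eqref{eq_G} gives, for $a\in T_0$ and $s>0$,
\begin{equation}\label{eq_LT}
\int_0^\infty\exp(-st)\,P\bigl(\Hf,\Ball(a,\sqrt t)\bigr)\,dt=\pi^{n/2}CJ(a)\,s^{\gamma-1}\Psi_a(-s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_series}]
Let $a\in T_0$ and $R>\rho(a)$. The function $\phi=\eps_U\circ\pr$ is invariant under translation by $U^\perp$. By Lemma~\ref{lem_U}(iv),
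\[ c\,P(\Hf,\Ball(a,R))=\sum_w\det(w)\int_{\Ball(\pr(wa),R)}\phi,\qquad c\,G_k(a)=\sum_w\det(w)\,G_k^\phi(\pr(wa)). \]
By Lemma~\ref{lem_U}(iii), we may apply Lemma~\ref{lem_transfer} to each of these balls. As $c\neq0$, equation~\eqref{eq_G} yields
\[ P(\Hf,\Ball(a,R))=\pi^{n/2}CJ(a)\sum_{j\geq0}\frac{(-1)^jm_j(a)\,R^{n-N-2j}}{j!\,\Gamma(1-\gamma-j)} . \]
This is~\eqref{eq_series}, because $(-1)^j/\Gamma(1-\gamma-j)=\gamma(\gamma+1)\cdots(\gamma+j-1)/\Gamma(1-\gamma)$. The $m_j(a)$ are positive by Lemma~\ref{lem_growth}.

If $N\geq n$, the sum in~\eqref{eq_series} is at least $1$. The constant $\kappa$ is positive for $N=n$, is zero for $N-n$ positive and even, and has the sign $(-1)^k$ for $N-n=2k+1$. This proves (i) for $R>\rho(a)$. The case $R=\rho(a)$ follows because the pizza quantity is continuous in $R$.

If $\gamma>0$, all terms of the sum are positive. This gives the monotonicity, the limit and the lower bound in (ii). For $R>\|a\|$, termwise integration and Lemma~\ref{lem_growth} give
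\[ \frac{P(\Hf,\Ball(a,R))}{\kappa J(a)}=\frac1{\Gamma(\gamma)}\int_0^\infty s^{\gamma-1}\exp(-sR^2)\,\Psi_a(s)\,ds\leq(R^2-\|a\|^2)^{-\gamma}. \]

Finally, let $\gamma$ be a positive integer and suppose that (iii) fails. By (i), the pizza quantity then vanishes for all $R>R_0$, where $0<R_0<\rho(a)$. Both sides of~\eqref{eq_LT} are now entire in $s$, so the identity holds for negative $s$ as well. It shows that $\Psi_a(s)=O(\exp(sR_0^2))$ as $s\to+\infty$, contradicting Lemma~\ref{lem_growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sign}]
By Theorem~\ref{thm_series}(i), only the case $N<n$ remains. Let $a\in T_0$ and $\theta\in S$. The identity
\[ \sum_w\det(w)f\bigl((wa,\theta)\bigr)=c_0J(a)J(\theta)\,\Ex f^{(N)}\bigl((Z,\theta)\bigr) \]
holds for $f(b)=\exp(tb)$ by Theorem~\ref{thm_DH}. Hence it holds for polynomials and, by approximation, for all $f$ of class $C^N$. Averaging~\eqref{eq_polar} over $W$, we obtain
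\begin{equation}\label{eq_small}
P(\Hf,\Ball(a,R))=\frac{c_0J(a)}{n|W|}\int_S|J(\theta)|\;\Ex f_n^{(N)}\bigl((Z,\theta)\bigr)\,d\theta .
\end{equation}
For $R>\|a\|$ this is positive by Lemma~\ref{lem_f}. For $R=\|a\|$, the function $f_n(b)=(2\max(b,0))^n$ is of class $C^N$, and $f_n^{(N)}$ is nonnegative everywhere and positive for $b>0$. Since $m_1(a)>0$, the vector $Z$ is not almost surely zero, so the integral is again positive.
\end{proof}

\section{Weyl groups and small balls}\label{sec_weyl}

For a Weyl group the numbers $m_j(a)$ have a geometric meaning, which gives information about every radius. Realize $V$ as a Cartan subalgebra of the Lie algebra $\mathfrak g$ of a compact connected group with Weyl group $W$, and extend the inner product to an invariant one on $\mathfrak g$. Take a Chevalley involution of $\mathfrak g$, equal to $-\id$ on $V$. Its $+1$ and $-1$ eigenspaces give an orthogonal decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $\dim\mathfrak k=N$. Let $A=A_{\mathfrak k}+A_{\mathfrak p}$ be a uniformly distributed point of the adjoint orbit of $a$.

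\begin{proposition}\label{prop_weyl}
Suppose that $W$ is a Weyl group and let $a\in T_0$. Then $m_j(a)=\Ex\|A_{\mathfrak k}\|^{2j}$. The inequality $P(\Hf,\Ball(a,R))\geq0$ holds for all $R>0$ if and only if $N\leq n+2$.
\end{proposition}

\begin{proof}
Harish-Chandra's formula~\cite{HC} states that $\Ex\exp(A,x)=\Ex\exp(Z,x)$ for $x\in V$. The space $V$ is maximal abelian in $\mathfrak p$, and all its roots have multiplicity one. Hence the integral over $\mathfrak p$ of an invariant function $f$ on $\mathfrak g$ is a constant multiple of $\int_Vf|J|$; see~\cite[Chapter~I, \S5]{Helgason}. Applying this to $f(x)=\exp(-\|x\|^2)\,\Ex\exp(2t(A,x))$ and evaluating the Gaussian integral over $\mathfrak p$ gives
\[ \Ex\exp\bigl(2t(Z,X)\bigr)=\Ex\exp\bigl(t^2\|A_{\mathfrak p}\|^2\bigr). \]
By~\eqref{eq_X} we conclude that $\Psi_a(s)=\Ex\exp(s\|A_{\mathfrak k}\|^2)$, which is the first assertion.

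If $N\leq n+2$ then $\gamma\leq1$, and both $s^{\gamma-1}$ and $\Psi_a(-s)$ are Laplace transforms of positive measures on $[0,\infty)$. By~\eqref{eq_LT} and continuity in $R$, the pizza quantity is nonnegative. If $N\geq n+3$ then $P(\Hf,\Ball(a,\sqrt t))$ is integrable in $t$ by~\eqref{eq_series}. Letting $s\to0$ in~\eqref{eq_LT} shows that its integral is zero. It is positive for small $t$, so it also takes negative values.
\end{proof}

In particular, for Weyl groups the series~\eqref{eq_series} sums to
\[ P(\Hf,\Ball(a,R))=\kappa J(a)\,\Ex\bigl(R^2-\|A_{\mathfrak k}\|^2\bigr)^{(n-N)/2}\qquad(R\geq\|a\|+\eta,\ \eta>0). \]

\section{Surface volume, mean width and convex bodies}\label{sec_surface}

We first determine who gets more crust. The cases where the answer is zero are contained in~\cite[Theorem~8.2]{EMR}.

\begin{corollary}
Let $a$ lie in a chamber $T$ and let $R>\|a\|$. The alternating sum of the surface volumes of the slices of $\Ball(a,R)$ has the same sign, possibly zero, as $(-1)^T/\Gamma\bigl(\frac{n-N}2\bigr)$.
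\end{corollary}

\begin{proof}
The flat parts of the boundaries cancel in pairs, so the sum is $\partial_RP(\Hf,\Ball(a,R))$. If $N\geq n$, differentiating~\eqref{eq_series} shows that it has the sign of $-\gamma\kappa J(a)$, and $-\gamma/\Gamma(1-\gamma)=1/\Gamma(-\gamma)$. If $N<n$, differentiate~\eqref{eq_small}, using $\partial_Rf_n=\frac{nR}{n-1}f_{n-1}'$ and Lemma~\ref{lem_f}.
\end{proof}

For Theorem~\ref{thm_converse} we need one more lemma. Suppose that $-\id\in W$ and that $b$ is orthogonal to no edge of a chamber. Let $\sigma(b)$ be the sum of the signs of those chambers $T$ for which $(b,\cdot)$ is negative on $\overline T-\{0\}$. The function $\sigma$ is locally constant.

\begin{lemma}\label{lem_sigma}
The function $\sigma$ is not identically zero.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\geq2$ take $g\in E$. By induction we can choose $b\in H_g$ with $\sigma_g(b)\neq0$, orthogonal to no edge except those through $\pm g$. For small $t>0$, only the chambers with $\pm g$ on an edge contribute to $\sigma(b-tg)-\sigma(b+tg)$. By Lemma~\ref{lem_restrict}(iii) this difference is $\pm2\sigma_g(b)$.
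\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_converse}]
Condition (a) implies (b) by~\cite[Theorem~1.2]{EMR}, and implies (c) by~\cite[Theorem~1.2]{EMR2}. Clearly (c) implies (d). Assume from now on that (a) fails. Then $U^\perp\neq0$ and $n\geq2$. We show that (b) and (d) fail.

Suppose that (b) holds. Fix $a\in T_0$ and put $\Phi(x)=\sum_w\eps(wx+a)$. Let $R>\|a\|$ and let $h$ be a smooth $W$-invariant function on $S$. For small $|t|$, the body $K_t$ with radial function $R+th$ is convex, is $W$-stable and contains $-a$. Hence $\int_{K_t}\Phi=|W|\,P(\Hf,K_t+a)=0$. Differentiating at $t=0$ gives $\int_Sh(\theta)\Phi(R\theta)\,d\theta=0$. Since $\Phi$ is $W$-invariant, it therefore vanishes almost everywhere outside $\Ball(0,\|a\|)$, and so is integrable.

By Lemma~\ref{lem_U}(iv), the function $\Phi$ is a finite sum of functions, each invariant under translation by some nonzero vector $v$. So $\Phi$ is annihilated by the product of the corresponding difference operators. Its Fourier transform is then annihilated by $\prod_v\bigl(\exp(\sqrt{-1}\,(v,y))-1\bigr)$, which forces $\Phi=0$ almost everywhere. But $\Phi=|W|$ near the origin, a contradiction.

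We turn to (d). Let $\sigma$ now refer to $\Hf_U$. By Lemma~\ref{lem_sigma} we can choose $a\in U$ such that $\sigma(a)\neq0$ and such that $wa\in U$ only if $w(U)=U$. For $w\in W$ and a chamber $T'$ of $\Hf_U$, put
\[ K_{w,T'}(R)=\bigl(\overline{T'}+U^\perp\bigr)\cap\Ball(\pr(wa),R). \]
By Groemer's theorem~\cite[Chapter~5]{KR}, the valuation $V_1$ extends linearly to the span of the indicator functions of convex bodies. It is invariant under isometries, so Lemma~\ref{lem_U}(iv) gives
\begin{equation}\label{eq_width}
c\sum_T(-1)^TV_1\bigl(\overline T\cap\Ball(a,R)\bigr)=\sum_{w,T'}\det(w)(-1)^{T'}V_1\bigl(K_{w,T'}(R)\bigr).
\end{equation}
Let $R=\sqrt{\|a\|^2+D^2}$ with $D\to0^+$, so that $R-\|a\|=O(D^2)$. Fix $w$ and $T'$, and write $b=\pr(wa)$ and $K(R)=K_{w,T'}(R)$. There are two cases.

First suppose that $\overline{T'}$ contains a point $x_0$ with $\|x_0-b\|<\|a\|$. This happens if $wa\notin U$, and also if $wa\in U$ and $(b,\cdot)$ is positive on some edge of $T'$. By convexity, $K(R)$ lies between $K(\|a\|)$ and its image under a homothety with center $x_0$ and ratio $1+O(D^2)$. Thus $V_1(K(R))-V_1(K(\|a\|))=O(D^2)$.

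Otherwise $w(U)=U$, we have $b=wa$, and $T'$ is one of the chambers counted by $\sigma(b)$. Then $(b,y)\leq-c_2\|y\|$ on $\overline{T'}$ for some $c_2>0$, and
\[ K(R)=\{y+z:\ y\in\overline{T'},\ z\in U^\perp,\ \|y\|^2-2(b,y)+\|z\|^2\leq D^2\}. \]
So $K(\|a\|)=\{0\}$ and $D\,B\subseteq K(R)\subseteq D\,B+\Ball(0,D^2/(2c_2))$, where $B$ is the unit ball of $U^\perp$. As $V_1$ is monotone and Minkowski additive, $V_1(K(R))-V_1(K(\|a\|))=D\,V_1(B)+O(D^2)$.

By Lemma~\ref{lem_U}(ii), we have $\eps_U=\eps$ almost everywhere on $U$. An element $w$ with $w(U)=U$ therefore multiplies the signs of the chambers of $\Hf_U$ by $\det(w)$, and $\sigma(wa)=\det(w)\sigma(a)$. Hence the right side of~\eqref{eq_width} differs from its value at $R=\|a\|$ by
\[ |\{w:w(U)=U\}|\cdot\sigma(a)\,V_1(B)\,D+O(D^2). \]
This is nonzero for small $D$, so (d) fails.
\end{proof}

\section{Concluding remarks}\label{sec_end}

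\begin{remark}
For an irreducible Weyl group, Proposition~\ref{prop_weyl} and Schur's lemma give $m_1(a)=N\|a\|^2/(n+2N)$. Together with $\kappa$, this gives closed formulas for the two leading Taylor coefficients tabulated in~\cite[Tables~1 and~2]{Ehrenborg}. They agree with all entries except the second one for $A_6$, which appears to be misprinted. In the normalization used there we obtain $-3^2\cdot5\cdot7^2\cdot11\cdot13/2^{13}$.
\end{remark}

\begin{remark}
In type $D_n$ with $n$ odd we have $U=\{y_n=0\}$, and for $y\in U$ the left side of Theorem~\ref{thm_DH} is $2^{n-1}\det(\cosh(a_iy_j))$. Expand this determinant by the Cauchy--Binet formula and substitute in~\eqref{eq_Psi}. We find that $m_j(a)$ is a linear combination, with strictly positive coefficients, of the Schur polynomials $s_\lambda(a_1^2,\ldots,a_n^2)$, where $\lambda$ runs over the partitions of $j$ with at most $n-1$ parts. Since $\kappa<0$, this proves the coefficientwise refinement~\cite[Conjecture~5.2]{Ehrenborg}.
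\end{remark}

Two questions remain open. First, we have proved Proposition~\ref{prop_weyl} only for Weyl groups. Are the numbers $m_j(a)$ the moments of a probability measure on $[0,\rho(a)^2]$ for every Coxeter group, in particular for $H_3$ and $H_4$? This would extend the criterion $N\leq n+2$ to all Coxeter arrangements. Second, when $-\id\notin W$ we have settled $V_1$, $V_{n-1}$ and $V_n$, but we have not determined which of the intermediate intrinsic volumes of a ball are shared equally.

\end{document}
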